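\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\br}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{reform}{Theorem \ref{main}$^\prime$}
\numberwithin{equation}{section}

\begin{document}

\title{An Elliptic Extension of Han's Hook Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the hook expansion of Han and Carde--Loubert--Potechin--Sanborn, and
Kawanaka's Schur function identity, to elliptic hook weights. The single exponential
becomes a sum of exponentials indexed by strict partitions, with hook products as
coefficients. We also treat infinitely many deformation parameters and $r$-tuples of
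partitions. For even $r$ the elliptic sum is a product.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is an elliptic version of a hook expansion conjectured by Han
\cite[Conjecture 2.1]{Han} and proved by Carde, Loubert, Potechin and Sanborn
\cite{CLPS}. Notation for partitions and symmetric functions follows \cite{Mac}. Let
$h(s)$ be the hook length of a cell $s$, and put
\[
w(z)=\frac{1+z}{1-z},\qquad W(\lambda)=\prod_{s\in\lambda}w(q^{h(s)}).
\]
After the change of variables in \cite[\S3]{CLPS}, Han's expansion of $e^{t+zt^2/2}$ reads
\begin{equation}\label{han}
\sum_\lambda t^{|\lambda|}\prod_{s\in\lambda}\frac{w(q^{h(s)})}{h(s)}=e^{w(q)t+t^2/2}.
\end{equation}
It is the exponential specialization of an earlier identity of Kawanaka \cite{Kaw1},
\begin{equation}\label{kawanaka}
\sum_\lambda W(\lambda)s_\lambda(x)=K(x):=
\prod_i\frac{(-qx_i;q)_\infty}{(x_i;q)_\infty}\prod_{i<j}\frac1{1-x_ix_j},
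\end{equation}
where $(a;q)_n=\prod_{0\le j<n}(1-aq^j)$.

Han and Ji \cite{HanJi} gave a version of \eqref{han} for the hook lengths divisible by a
fixed integer. Han and Xiong \cite{HanXiong} inserted polynomial hook statistics into the
case $q=0$. Langer, Schlosser and Warnaar \cite{LSW} extended \eqref{kawanaka} to
Macdonald polynomials. Rains \cite{Rains1,Rains2} found elliptic analogues of their
identity for $BC_n$-symmetric interpolation functions, in which Macdonald and Schur
functions appear as the nome tends to $0$. Here we keep the Schur functions, and hence
the factor $1/h(s)$ in \eqref{han}, and make the hook weight elliptic.

With $\theta(z;p)=(z;p)_\infty(p/z;p)_\infty$, define
\[
w_p(z)=\frac{\theta(-z;p)}{\theta(z;p)},\qquad
W_p(\lambda)=\prod_{s\in\lambda}w_p(q^{h(s)}).
\]
The letters $\mu,\nu$ always denote \emph{strict} partitions, possibly empty, and
$\mu_i,\nu_j$ run over their positive parts. The \emph{double} $\widehat\mu$ is the
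partition with Frobenius coordinates $(\mu_1,\mu_2,\ldots\mid\mu_1-1,\mu_2-1,\ldots)$. Set
\[
E_\mu(q)=\frac{1+q}{1-q}+2\sum_i(q^{-\mu_i}-q^{\mu_i}),\qquad
N=\prod_{n\ge1}\Bigg[(1+p^n)\prod_{m\ge1}\left(\frac{1+p^nq^m}{1-p^nq^m}\right)^m\Bigg].
\]
Unless stated otherwise, identities are between formal power series whose coefficients
are rational in $q$.

\begin{theorem}\label{main}
\[
\sum_\lambda t^{|\lambda|}\prod_{s\in\lambda}\frac{w_p(q^{h(s)})}{h(s)}
=\frac1N\sum_\mu p^{|\mu|}\,W(\widehat\mu)\,e^{E_\mu(q)t+t^2/2}.
\]
\end{theorem}

At $p=0$ only $\mu=\varnothing$ remains, and we recover \eqref{han}. As an example, for
$q=1/2$ the right side is
\[
e^{t^2/2}\,\frac{e^{3t}+5p\,e^{6t}+17p^2e^{21t/2}+\cdots}{1+5p+17p^2+\cdots}.
\]
Let $f^\lambda$ count standard Young tableaux of shape $\lambda$, let $\Inv(n)$ be the set
of involutions in $S_n$, and let $\operatorname{fix}(\pi)$ count fixed points.

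\begin{reform}
For $n\ge0$,
\[
\sum_{\lambda\vdash n}f^\lambda W_p(\lambda)
=\frac1N\sum_\mu p^{|\mu|}W(\widehat\mu)\sum_{\pi\in\Inv(n)}E_\mu(q)^{\operatorname{fix}(\pi)}.
\]
This also holds, with absolute convergence, for complex $p,q$ with $0<|q|<1$ and
$|p|<|q|^n$. For $0<q<1$ the series diverges at $p=q^n$.
\end{reform}

The case $n=0$ evaluates $\sum_\mu p^{|\mu|}W(\widehat\mu)$ as the product $N$. It
resembles Wahiche's $q$-Nekrasov--Okounkov formula of type $C$ \cite{Wahiche}, which has
extra factors on the diagonal cells. For $0<p,q<1$ it shows that the right side of
Theorem~\ref{main} is an average over a random strict partition.

Theorem~\ref{main} lifts to Schur functions. Put
\[
D_{\mu\nu}(z)=\prod_i\frac{1+q^{-\mu_i}z}{1+q^{\mu_i}z}\prod_j\frac{1-q^{\nu_j}z}{1-q^{-\nu_j}z}.
\]

\begin{theorem}\label{schur}
\[
\sum_\lambda W_p(\lambda)s_\lambda(x)
=\frac{K(x)}N\sum_\mu p^{|\mu|}W(\widehat\mu)\prod_iD_{\mu\mu}(x_i).
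\]
Consequently, if all cycles of $\sigma\in S_n$ have even length, then
\[
\sum_{\lambda\vdash n}\chi^\lambda(\sigma)W_p(\lambda)=\#\{\pi\in S_n:\pi^2=\sigma\}.
\]
\end{theorem}

Both $w$ and $w_p$ have the symmetries
\begin{equation}\label{sym}
w(1/z)=-w(z),\qquad w(-z)=1/w(z).
\end{equation}
Our method applies to the general formal deformation of $w$ that keeps them. From now on
\emph{$k$ runs over the positive odd integers}. For indeterminates $u=(u_1,u_3,\ldots)$ let
\[
w_u(z)=w(z)\exp\Bigg(\sum_k\frac2k\,\frac{u_k}{1-u_k}(z^k+z^{-k})\Bigg),\qquad
W_u(\lambda)=\prod_{s\in\lambda}w_u(q^{h(s)}).
\]
Since $\log w(z)=\sum_k2z^k/k$, the choice $u_k=p^k$ gives $w_p$. Write Schur's function
$Q_\mu$ as a polynomial in the odd power sums $\xi_1,\xi_3,\ldots$, and define $U_{\nu\mu}$ by
\[
Q_\mu(u_1\xi_1,u_3\xi_3,\ldots)=\sum_\nu U_{\nu\mu}\,Q_\nu(\xi_1,\xi_3,\ldots).
\]
Finally, set
\begin{align*}
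g_\mu&=\prod_i\frac{(-1;q)_{\mu_i}}{(q;q)_{\mu_i}}
 \prod_{i<j}\frac{q^{\mu_j}-q^{\mu_i}}{1-q^{\mu_i+\mu_j}},\\
c_{\mu\nu}&=\frac{(-1)^{|\mu|}(-q)^{|\nu|}}{2^{\ell(\mu)}}\,g_\mu g_\nu
 \prod_{i,j}\frac{1+q^{\mu_i+\nu_j}}{q^{\mu_i}+q^{\nu_j}},\\
N_u&=\prod_k\frac1{1-u_k}\exp\left(\frac2k\,\frac{u_k}{1-u_k}\,\frac{q^k}{(1-q^k)^2}\right).
\end{align*}

\begin{theorem}\label{general}
\[
\sum_\lambda W_u(\lambda)s_\lambda(x)
=\frac{K(x)}{N_u}\sum_{|\mu|=|\nu|}U_{\nu\mu}\,c_{\mu\nu}\prod_iD_{\mu\nu}(x_i).
\]
A specialization of $u$ kills every term with $\mu\ne\nu$ if and only if $u_k=u_1^k$ for
all $k$, that is, if and only if $w_u$ is an elliptic weight $w_p$.
\end{theorem}

Now let $\lambda=(\lambda^1,\ldots,\lambda^r)$ be an $r$-tuple of partitions, and let
$a_1,\ldots,a_r$ be further indeterminates. Define $\cH(\lambda)$ to be the multiset of
monomials
\[
\frac{a_\alpha}{a_\beta}\,q^{\lambda^\alpha_i+(\lambda^\beta)'_j-i-j+1},
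\qquad 1\le\alpha,\beta\le r,\quad(i,j)\in\lambda^\alpha.
\]
The exponents are the mixed hook lengths familiar from \cite{Kaw2,NO}. Let $W(\lambda)$,
$W_p(\lambda)$ and $W_u(\lambda)$ be the products of $w$, $w_p$ and $w_u$ over
$\cH(\lambda)$, and write $s_\lambda(x)=s_{\lambda^1}(x)\cdots s_{\lambda^r}(x)$. For $r=1$
this agrees with the earlier notation.

\begin{theorem}\label{tuples}
If $r$ is even, then for all $p$
\[
\sum_{\lambda=(\lambda^1,\ldots,\lambda^r)}W_p(\lambda)s_\lambda(x)
=\prod_{i,j}(1-x_ix_j)^{-r/2}.
\]
If $r$ is odd and $p=0$, the sum equals $K(x)\prod_{i,j}(1-x_ix_j)^{-(r-1)/2}$.
\end{theorem}

All four theorems come from one identity, \eqref{master}, which holds for every $r$ and
every $u$. We evaluate its coefficients as products only for $r=1$, and we do not obtain
a version for Macdonald polynomials.

In Section~\ref{decomp-section} we write $W_u$ as a linear combination of weights
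$W_{\mu\nu}$, with $W_{\varnothing\varnothing}=W$. Section~\ref{implies-section} derives
the theorems from the next lemma, proved in Section~\ref{lemma-section}, and from a
formula for $W_{\mu\nu}(\varnothing)$, proved in Section~\ref{const-section}.

\begin{lemma}\label{key}
Fix an $r$-tuple $\lambda$, strict partitions $\mu,\nu$, and $m\ge1$. Put
$e_m=\frac12\big(E_\nu(q^m)-(-1)^{rm}E_\mu(q^m)\big)$. Then
\[
\sum_{\lambda^+}\varepsilon\,W_{\mu\nu}(\lambda^+)
=e_mW_{\mu\nu}(\lambda)+\sum_{\lambda^-}\varepsilon\,W_{\mu\nu}(\lambda^-).
\]
Here $\lambda^+$ and $\lambda^-$ arise by adding and by removing a border strip of size $m$
in one component of $\lambda$, and $\varepsilon=(-1)^{j-1}$ if the strip meets $j$ rows.
\end{lemma}

The case $r=m=1$, $\mu=\nu=\varnothing$ is the main lemma of \cite{CLPS}. Our proof is an
operator-valued form of the partial fraction argument given there.

\section{Schur $Q$-functions and a trace formula}

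Let $\Gamma$ be the polynomial ring in $\xi_1,\xi_3,\ldots$ over
$\mathbb Q(q,a_1,\ldots,a_r)$, graded by $\deg\xi_k=k$. A family of scalars
$C=(C_{\pm k})$ defines a map from $\Gamma$ to its completion,
\[
V[C]=\exp\Bigg(\sum_k\frac2kC_k\xi_k\Bigg)
\exp\Bigg(-\sum_kC_{-k}\frac{\partial}{\partial\xi_k}\Bigg).
\]
Let $\br z$ be the family $C_{\pm k}=z^{\pm k}$. As $k$ is odd, $\br{-z}=-\br z$. Write
$\phi(z)=V[\br z]=\sum_{d\in\mathbb Z}\phi_dz^d$. We use three standard facts
\cite{Jing}, \cite[\S III.8]{Mac}: the $Q_\mu$ form a homogeneous basis of $\Gamma$, and
\begin{align}
Q_\mu&=\phi_{\mu_1}\cdots\phi_{\mu_{\ell(\mu)}}1,\label{jing}\\
\exp\Bigg(\sum_k\frac2kC_k\xi_k\Bigg)
&=\sum_\mu2^{-\ell(\mu)}Q_\mu(C_1,C_3,\ldots)\,Q_\mu.\label{cauchy}
\end{align}

The matrix entries of an operator $X$ are defined by $XQ_\nu=\sum_\mu X_{\mu\nu}Q_\mu$. The
entry $V[C]_{\mu\nu}$ is a polynomial in the $C_{\pm k}$. It is homogeneous of degree
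$|\mu|-|\nu|$ when $C_{\pm k}$ is given degree $\pm k$. Since the second factor of $V[C]$
translates $\xi_k$ by $-C_{-k}$, we have
\begin{equation}\label{product}
V[C]\,V[C']=\exp\Bigg(-\sum_k\frac2kC_{-k}C'_k\Bigg)V[C+C'].
\end{equation}
We use this only when one family has the form $(\gamma_{\pm k}z^{\pm k})$, with $\gamma$
and the other family independent of $z$. Each entry of \eqref{product} is then an identity
of formal Laurent series, in $z$ if that family is $C'$ and in $1/z$ if it is $C$.

Traces of vertex operators are a known source of hook formulas; see Carlsson and Okounkov
\cite{CO}. For $u_k=p^k$, the following trace is the partition function of the periodic
strict Schur process \cite[\S7]{BB}.

\begin{proposition}\label{trace}
\[
\sum_{|\mu|=|\nu|}U_{\nu\mu}V[C]_{\mu\nu}
=\prod_k\frac1{1-u_k}\exp\left(-\frac2k\,\frac{u_k}{1-u_k}\,C_kC_{-k}\right).
\]
\end{proposition}

\begin{proof}
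The left side is the trace of $UV[C]$, taken degree by degree, where $U$ is the
substitution $\xi_k\mapsto u_k\xi_k$. In the basis of monomials this trace factors over
$k$. The coefficient of $\xi^n$ in $e^{a\xi}e^{b\,\partial/\partial\xi}\xi^n$ is
$\sum_j\binom nj(ab)^j/j!$, and
\[
\sum_{n\ge0}u^n\sum_j\binom nj\frac{(ab)^j}{j!}=\frac1{1-u}\exp\left(\frac{uab}{1-u}\right).
\]
Take $u=u_k$, $a=2C_k/k$ and $b=-C_{-k}$.
\end{proof}

\section{Decomposition of the hook weights}\label{decomp-section}

Choose $L$ at least as large as the length of every partition under consideration. The
\emph{positions} on runner $\alpha$ are $b_\alpha,qb_\alpha,q^2b_\alpha,\ldots$, where
$b_\alpha=a_\alpha q^{-L}$. An $r$-tuple $\lambda$ divides them into \emph{beads} and
\emph{vacancies} \cite[I.(1.7)]{Mac}:
\[
y_{\alpha i}=a_\alpha q^{\lambda^\alpha_i-i}\quad(1\le i\le L),\qquad
\bar y_{\alpha j}=a_\alpha q^{j-1-(\lambda^\alpha)'_j}\quad(j\ge1).
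\]
The element of $\cH(\lambda)$ indexed by $(i,j)\in\lambda^\alpha$ and $\beta$ is
$y_{\alpha i}/\bar y_{\beta j}$. Adding a border strip of size $m$ moves a bead $y$ to a
vacancy $q^my$, and $\varepsilon$ is $-1$ raised to the number of beads jumped over. Let
$Y$ be the set of all beads, and define the family $A(\lambda)$ by
\[
A_{\pm k}(\lambda)=\sum_{y\in Y}y^{\pm k}+\sum_\beta\frac{b_\beta^{\pm k}}{q^{\pm k}-1}.
\]
It is unchanged when $L$ increases by one. In particular
$A_{\pm k}(\varnothing)=\sum_\beta a_\beta^{\pm k}/(q^{\pm k}-1)$.

\begin{proposition}\label{beads}
If $\lambda^+$ arises from $\lambda$ by moving the bead $y$ to $q^my$, then
\begin{equation}\label{ratio}
\varepsilon\,\frac{W(\lambda^+)}{W(\lambda)}
=\prod_\beta\prod_{j=1}^mw(q^jy/b_\beta)\prod_{v\in Y,\ v\ne y}\frac{w(y/v)}{w(q^my/v)}.
\end{equation}
Moreover, for every $\lambda$,
\begin{equation}\label{powersum}
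\sum_{z\in\cH(\lambda)}(z^k+z^{-k})
=A_k(\varnothing)A_{-k}(\varnothing)-A_k(\lambda)A_{-k}(\lambda).
\end{equation}
\end{proposition}

\begin{proof}
First let $m=1$, and let $(i,j)$ be the cell added to $\lambda^\alpha$. The move exchanges
$y_{\alpha i}=y$ with $\bar y_{\alpha j}=qy$ and fixes the other beads and vacancies. Put
$\rho(v)=w(qy/v)/w(y/v)$.

Fix $\beta\ne\alpha$ and write $c=(\lambda^\beta)'_j$. Row $i$ of $\lambda^\alpha$, paired
with $\beta$, and column $j$ of $\lambda^\beta$, paired with $\alpha$, contribute to
$W(\lambda^+)/W(\lambda)$ the factors
\[
w(qy/\bar y_{\beta j})\prod_{l<j}\rho(\bar y_{\beta l})
\qquad\text{and}\qquad\prod_{l\le c}\rho(y_{\beta l})^{-1},
\]
where the second uses $w(1/z)=-w(z)$. The positions
$b_\beta,qb_\beta,\ldots,q^{-1}\bar y_{\beta j}$ are the $\bar y_{\beta l}$ with $l<j$ and
the $y_{\beta l}$ with $l>c$. The product of $\rho$ over these positions telescopes to
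$w(qy/b_\beta)/w(qy/\bar y_{\beta j})$. So the two factors multiply to
$w(qy/b_\beta)\prod_l\rho(y_{\beta l})^{-1}$.

For $\beta=\alpha$ the new cell contributes $w(q)$, and we telescope over
$b_\alpha,\ldots,q^{-1}y$ instead. The result is
$w(qy/b_\alpha)\prod_{l\ne i}\rho(y_{\alpha l})^{-1}$. This proves \eqref{ratio} for $m=1$.

List the beads as $y_1,\ldots,y_{rL}$ in lexicographic order of their indices. By the case
$m=1$ and induction, $W(\lambda)$ is a constant, independent of $\lambda$, times
\[
\prod_i\delta(y_i)\prod_{i<j}w(y_i/y_j)^{-1},\qquad\text{where}\quad
\delta(q^lb_\alpha)=\prod_\beta\prod_{j=1}^lw(q^ja_\alpha/a_\beta).
\]
This expression is alternating in the list. Replacing the entry $y$ by $q^my$ multiplies
it by the right side of \eqref{ratio}, and restoring the order multiplies it by
$\varepsilon$. This proves \eqref{ratio} for all $m$.

The calculation for $m=1$ can be repeated additively with $f(z)=z^k+z^{-k}$ in place of
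$w$. It shows that adding a cell increases the left side of \eqref{powersum} by
\begin{multline*}
\sum_\beta f(qy/b_\beta)+\sum_{v\in Y,\ v\ne y}\big(f(y/v)-f(qy/v)\big)\\
=(1-q^k)y^k\big(A_{-k}(\lambda)-y^{-k}\big)+(1-q^{-k})y^{-k}\big(A_k(\lambda)-y^k\big).
\end{multline*}
Since $A(\lambda^+)=A(\lambda)+\br{qy}-\br y$, the right side of \eqref{powersum} increases
by the same amount. Both sides vanish at $\lambda=\varnothing$.
\end{proof}

The weights in Lemma~\ref{key} are defined by
\[
V_\lambda=V[A(\lambda)],\qquad W_{\mu\nu}(\lambda)=W(\lambda)\,(V_\lambda)_{\mu\nu}.
\]
Let $Z$ be the value of the trace in Proposition~\ref{trace} at $C=A(\varnothing)$, namely
\[
Z=\prod_k\frac1{1-u_k}\exp\Bigg(\frac2k\,\frac{u_k}{1-u_k}\,\frac{q^k}{(1-q^k)^2}
\sum_{\alpha,\beta}\frac{a_\alpha^k}{a_\beta^k}\Bigg).
\]
By \eqref{powersum}, its value at $C=A(\lambda)$ is $Z\,W_u(\lambda)/W(\lambda)$. Therefore
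\begin{equation}\label{decomp}
W_u(\lambda)=\frac1Z\sum_{|\mu|=|\nu|}U_{\nu\mu}W_{\mu\nu}(\lambda).
\end{equation}

\section{Lemma~\ref{key} implies the theorems}\label{implies-section}

Write $P_m$ for the $m$th power sum. Take $r$ independent alphabets, with power sums
$P_m^{(\alpha)}$, and consider
\[
\Phi=\sum_\lambda W_{\mu\nu}(\lambda)\,s_{\lambda^1}(x^{(1)})\cdots s_{\lambda^r}(x^{(r)}).
\]
By the Murnaghan--Nakayama rule, multiplication by $P_m$ adds border strips of size $m$ to
a Schur function, with sign $\varepsilon$. Its adjoint $m\,\partial/\partial P_m$ removes
them with the same sign. So Lemma~\ref{key} says that
\[
\sum_\alpha m\frac{\partial\Phi}{\partial P_m^{(\alpha)}}
=\Big(e_m+\sum_\alpha P_m^{(\alpha)}\Big)\Phi .
\]
Set all the alphabets equal to $x$. By the chain rule, the resulting series $\Psi$
satisfies $m\,\partial\Psi/\partial P_m=(e_m+rP_m)\Psi$ for every $m$. These equations
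determine $\Psi$ from its constant term:
\begin{equation}\label{onepair}
\sum_\lambda W_{\mu\nu}(\lambda)s_\lambda(x)=W_{\mu\nu}(\varnothing)\,G_{\mu\nu},\qquad
G_{\mu\nu}=\exp\sum_{m\ge1}\left(\frac{rP_m^2}{2m}+\frac{e_mP_m}m\right).
\end{equation}
Combining this with \eqref{decomp}, we obtain for every $r$ and $u$
\begin{equation}\label{master}
\sum_\lambda W_u(\lambda)s_\lambda(x)
=\frac1Z\sum_{|\mu|=|\nu|}U_{\nu\mu}W_{\mu\nu}(\varnothing)\,G_{\mu\nu}.
\end{equation}

To put $G_{\mu\nu}$ in product form, note that
$\exp\sum_mP_m^2/m=\prod_{i,j}(1-x_ix_j)^{-1}$ and
\[
\log K(x)=\sum_m\frac{P_m^2}{2m}+\sum_k\frac{w(q^k)P_k}k .
\]
For odd $r$ we have
\[
e_m=\frac{1-(-1)^m}2\,w(q^m)+\sum_j(q^{-m\nu_j}-q^{m\nu_j})
-(-1)^m\sum_i(q^{-m\mu_i}-q^{m\mu_i}),
\]
and hence
\begin{equation}\label{oddG}
G_{\mu\nu}=K(x)\prod_{i,j}(1-x_ix_j)^{-(r-1)/2}\prod_iD_{\mu\nu}(x_i)\qquad(r\text{ odd}).
\end{equation}
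The constants are given by the following result. Its proof, in
Section~\ref{const-section}, uses \eqref{onepair} and \eqref{oddG}.

\begin{proposition}\label{const}
For $r=1$ and $a_1=1$ we have $W_{\mu\nu}(\varnothing)=c_{\mu\nu}$. Also
$c_{\mu\mu}=W(\widehat\mu)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{general}]
For $r=1$ we have $Z=N_u$, so the identity follows from \eqref{master}, \eqref{oddG} and
Proposition~\ref{const}. No $c_{\mu\nu}$ is zero. Hence the terms with $\mu\ne\nu$ vanish
exactly when the matrix $(U_{\nu\mu})$ is diagonal. If $u_k=p^k$, then
$U_{\nu\mu}=p^{|\mu|}\delta_{\mu\nu}$ by homogeneity. Conversely, $Q_{(k)}$ contains both
$\xi_k$ and $\xi_1^k$ with nonzero coefficients, so it is an eigenvector of $U$ only if
$u_k=u_1^k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}, \ref{schur} and \ref{tuples}]
Set $u_k=p^k$. Then \eqref{master} becomes
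\begin{equation}\label{elliptic}
\sum_\lambda W_p(\lambda)s_\lambda(x)
=\frac1Z\sum_\mu p^{|\mu|}W_{\mu\mu}(\varnothing)
\exp\Bigg(\sum_m\frac{rP_m^2}{2m}+\sum_{m:\ rm\text{ odd}}\frac{E_\mu(q^m)P_m}m\Bigg),
\end{equation}
where $Z=\sum_\mu p^{|\mu|}W_{\mu\mu}(\varnothing)$. For even $r$ the exponential does not
depend on $\mu$, and the remaining sum cancels $Z$. For odd $r$ and $p=0$ only
$G_{\varnothing\varnothing}$ remains. This proves Theorem~\ref{tuples}.

Let $r=1$. Then $Z=N$, because $\prod_k(1-p^k)^{-1}=\prod_{n\ge1}(1+p^n)$ and
\[
\frac{p^k}{1-p^k}\,\frac{q^k}{(1-q^k)^2}=\sum_{n,m\ge1}m(p^nq^m)^k .
\]
Proposition~\ref{const} and \eqref{oddG} now give the first identity of
Theorem~\ref{schur}. The specialization $P_1=t$, $P_2=P_3=\cdots=0$ sends $s_\lambda$ to
$t^{|\lambda|}/\prod_sh(s)$, and turns \eqref{elliptic} into Theorem~\ref{main}.

If instead we set $P_m=0$ for all odd $m$, the right side of \eqref{elliptic} becomes
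independent of $p$ and $q$. So when $\sigma$ has only even cycles,
$\sum_\lambda\chi^\lambda(\sigma)W_p(\lambda)$ equals its value
$\sum_\lambda\chi^\lambda(\sigma)$ at $p=q=0$. By the Frobenius--Schur theorem this is the
number of square roots of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$^\prime$]
Compare coefficients of $t^n/n!$ in Theorem~\ref{main}, using the hook length formula and
\[
e^{Et+t^2/2}=\sum_n\frac{t^n}{n!}\sum_{\pi\in\Inv(n)}E^{\operatorname{fix}(\pi)}.
\]
This gives the formal identity.

Now fix $0<|q|<1$. The left side is holomorphic for $|p|<|q|^n$, and $N=N(p,q)$ is
holomorphic and nonzero for $|p|<1$. We have $|w(q^h)|\le w(|q|^h)$ and
$E_\mu(q)=O(|q|^{-|\mu|})$. By the case $n=0$ of the formal identity, the sum over $\mu$ is
therefore dominated by a constant times the Taylor series of $N(\,\cdot\,,|q|)$ evaluated
at $|p||q|^{-n}<1$. This proves absolute convergence, and with it the numerical identity.

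For $0<q<1$ we have $W(\widehat\mu)\ge1$, and $E_{(d)}(q)\ge q^{-d}$ for large $d$. So at
$p=q^n$ the terms with $\mu=(d)$ do not tend to zero.
\end{proof}

\section{Proof of Lemma~\ref{key}}\label{lemma-section}

Take $L\ge m+\max_\alpha\ell(\lambda^\alpha)$, and define
\begin{align*}
R(z)&=\prod_\beta\prod_{j=1}^mw(q^jz/b_\beta)\prod_{v\in Y}\frac{w(z/v)}{w(q^mz/v)},\\
M(z)&=R(z)\,V\big[A(\lambda)+\br{q^mz}-\br z\big].
\end{align*}
Each matrix entry of $M(z)$ is $R(z)$ times a Laurent polynomial in $z$. By the residue
theorem, the residues of $M(z)\,dz/z$ away from $0$ and $\infty$ add up to the constant
term of $M$ at $\infty$ minus its constant term at $0$.

We first find the two constant terms. Let $\eta(z)=V[\br{q^mz}-\br z]$, and let $\eta_0$ be
its coefficient of $z^0$. From $\log w(z)=\sum_k2z^k/k$ and \eqref{sym},
\begin{align*}
R(z)&=\exp\Bigg(\sum_k\frac2k(1-q^{mk})A_{-k}(\lambda)z^k\Bigg)&&\text{at }z=0,\\
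R(z)&=(-1)^{rm}\exp\Bigg(\sum_k\frac2k(1-q^{-mk})A_k(\lambda)z^{-k}\Bigg)&&\text{at }z=\infty.
\end{align*}
By \eqref{product}, the expansions of $M(z)$ at these points are $V_\lambda\eta(z)$ and
$(-1)^{rm}\eta(z)V_\lambda$. So the other residues add up to
\begin{equation}\label{total}
(-1)^{rm}\eta_0V_\lambda-V_\lambda\eta_0 .
\end{equation}

Next we locate the other poles. The lowest $m$ positions of each runner are beads, and
their factors $w(q^mz/v)$ cancel the first product in $R(z)$. Let $Y'$ be the set of
positions $y$ with $q^my\in Y$. Using \eqref{sym} we get
\[
R(z)=\prod_{y\in Y\setminus Y'}w(z/y)\prod_{y\in Y'\setminus Y}w(-z/y).
\]
All its poles are simple, and they are of two kinds.

A pole $z=y$ with $y\in Y\setminus Y'$ corresponds to the tuple $\lambda^+$ obtained by
moving $y$ to $q^my$. The form $w(z/y)\,dz/z$ has residue $-2$ there, and
$A(\lambda)+\br{q^my}-\br y=A(\lambda^+)$. So \eqref{ratio} gives
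\[
\Res_{z=y}M(z)\frac{dz}z
=-\frac{2\varepsilon}{w(q^m)}\,\frac{W(\lambda^+)}{W(\lambda)}\,V_{\lambda^+}.
\]

A pole $z=-y$ with $y\in Y'\setminus Y$ corresponds to the tuple $\lambda^-$ obtained by
moving $q^my$ to $y$. Since $R(-z)=1/R(z)$, the residue of $R(z)\,dz/z$ at $-y$ is that of
$R(z)^{-1}dz/z$ at $y$. The factor with $v=q^my$ contributes $-2/w(q^{-m})=2/w(q^m)$. The
remaining factors give the reciprocal of \eqref{ratio} for the move from $\lambda^-$ to
$\lambda$. Also $A(\lambda)+\br{-q^my}-\br{-y}=A(\lambda^-)$. Hence
\[
\Res_{z=-y}M(z)\frac{dz}z
=\frac{2\varepsilon}{w(q^m)}\,\frac{W(\lambda^-)}{W(\lambda)}\,V_{\lambda^-}.
\]

Put $H=\frac12w(q^m)\eta_0$. Equating the sum of these residues with \eqref{total}, we find
\begin{equation}\label{operator}
\sum_{\lambda^+}\varepsilon W(\lambda^+)V_{\lambda^+}
-\sum_{\lambda^-}\varepsilon W(\lambda^-)V_{\lambda^-}
=W(\lambda)\big(V_\lambda H-(-1)^{rm}HV_\lambda\big).
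\end{equation}
Lemma~\ref{key} is the $(\mu,\nu)$ entry of \eqref{operator}, by the next proposition. The
operator $H$ is known, in fermionic form, from Wang's study of strict partitions
\cite{Wang}. We include a proof in the present normalization.

\begin{proposition}
$HQ_\mu=\frac12E_\mu(q^m)\,Q_\mu$.
\end{proposition}

\begin{proof}
Let $v$ be a new indeterminate, and apply the residue theorem to
\[
\frac{w(z/v)}{w(q^mz/v)}\,V\big[\br v+\br{q^mz}-\br z\big]\,\frac{dz}z .
\]
By \eqref{product}, the coefficient of $dz/z$ expands as $\phi(v)\eta(z)$ at $0$ and as
$\eta(z)\phi(v)$ at $\infty$. The other poles are $z=v$ and $z=-q^{-m}v$, with residues
$-2\phi(q^mv)/w(q^m)$ and $2\phi(q^{-m}v)/w(q^m)$. Thus
$H\phi(v)-\phi(v)H=\phi(q^{-m}v)-\phi(q^mv)$, or equivalently
\[
H\phi_d-\phi_dH=(q^{-md}-q^{md})\phi_d .
\]
Since $H1=\frac12w(q^m)$, the claim follows from \eqref{jing}.
\end{proof}

\section{Proof of Proposition~\ref{const}}\label{const-section}

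Let $r=1$ and $a_1=1$, and write
$\gamma_{\mu\nu}=W_{\mu\nu}(\varnothing)=(V_\varnothing)_{\mu\nu}$. The claims are
identities between rational functions of $q$, so we may assume $0<q<1$. We obtain a
recursion for $\gamma_{\mu\nu}$ from \eqref{onepair} in a single variable $x$, where only
one-row partitions $(l)$ contribute.

Taking $L=1$ gives $A((l))=A'+\br{q^{l-1}}$, where
$A'_{\pm k}=q^{\mp k}A_{\pm k}(\varnothing)$. Therefore $W_{\mu\nu}((l))=B\,F(q^l)$, with
\[
B=\frac{(-q;q)_\infty}{(q;q)_\infty},\qquad
F(z)=\frac{(qz;q)_\infty}{(-qz;q)_\infty}\,V\big[A'+\br{z/q}\big]_{\mu\nu}.
\]
The function $F$ is holomorphic for $0<|z|<1/q$ and has at most a pole at $0$. By
\eqref{product}, its Laurent series $\sum_dF_dz^d$ is $\big(V[A']\phi(z/q)\big)_{\mu\nu}$.
Let $d$ be a positive integer larger than every part of $\nu$, and let $(d,\nu)$ be $\nu$
with the part $d$ adjoined. Then \eqref{jing} and homogeneity give
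\begin{equation}\label{Fd}
F_d=q^{-d}\,V[A']_{\mu,(d,\nu)}=q^{|\nu|-|\mu|}\gamma_{\mu,(d,\nu)}.
\end{equation}

For small $x$, equations \eqref{onepair} and \eqref{oddG} yield
\[
B\sum_j\frac{F_j}{1-q^jx}=\sum_{l\ge0}W_{\mu\nu}((l))\,x^l
=\gamma_{\mu\nu}\frac{(-qx;q)_\infty}{(x;q)_\infty}D_{\mu\nu}(x).
\]
Since $\sum_j|F_j|<\infty$, the outer expressions are meromorphic on $\mathbb C$, and so
they agree everywhere. Multiply them by $1-q^dx$ and let $x\to q^{-d}$. The function
$D_{\mu\nu}$ is regular there, and
\[
\lim_{x\to q^{-d}}(1-q^dx)\frac{(-qx;q)_\infty}{(x;q)_\infty}
=B\,\frac{(-q^{1-d};q)_d}{(q^{-d};q)_d}=B\,(-q)^d\frac{(-1;q)_d}{(q;q)_d}.
\]
Together with \eqref{Fd}, this gives
\[
\gamma_{\mu,(d,\nu)}=\gamma_{\mu\nu}\,(-q)^d\frac{(-1;q)_d}{(q;q)_d}
\prod_i\frac{1+q^{\mu_i+d}}{q^{\mu_i}+q^d}\prod_j\frac{q^{\nu_j}-q^d}{1-q^{\nu_j+d}}.
\]
By induction on $\ell(\nu)$,
\begin{equation}\label{reduce}
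\gamma_{\mu\nu}=\gamma_{\mu\varnothing}\,(-q)^{|\nu|}g_\nu
\prod_{i,j}\frac{1+q^{\mu_i+\nu_j}}{q^{\mu_i}+q^{\nu_j}}.
\end{equation}

As $\gamma_{\varnothing\varnothing}=1$, we get $\gamma_{\varnothing\mu}=(-q)^{|\mu|}g_\mu$.
By definition, $\gamma_{\varnothing\mu}$ is the value of $Q_\mu$ at
$\xi_k=-A_{-k}(\varnothing)=q^kA_k(\varnothing)$. (So this case is the evaluation
$Q_\mu(1,q,q^2,\ldots)=g_\mu$ on a geometric alphabet, which Rosengren
\cite[\S3]{Rosengren} derived from \eqref{kawanaka}.) Now \eqref{cauchy} shows that
\[
\gamma_{\mu\varnothing}=2^{-\ell(\mu)}q^{-|\mu|}\gamma_{\varnothing\mu}
=2^{-\ell(\mu)}(-1)^{|\mu|}g_\mu ,
\]
and \eqref{reduce} becomes $\gamma_{\mu\nu}=c_{\mu\nu}$.

It remains to identify $c_{\mu\mu}$. Write $[h]=w(q^h)$ and $[h]!=[1][2]\cdots[h]$. We have
\[
\frac{(-1;q)_h}{(q;q)_h}=\frac{2\,[h]!}{1+q^h},\qquad
\frac{1+q^{2h}}{(1+q^h)^2}=\frac{[2h]}{[h]},
\]
so the definition of $c_{\mu\mu}$ simplifies to
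\[
c_{\mu\mu}=\prod_{i,j}[\mu_i+\mu_j]\cdot
\frac{\prod_i[\mu_i]!}{\prod_{i<j}[\mu_i-\mu_j]}\cdot
\frac{\prod_i[\mu_i-1]!}{\prod_{i<j}[\mu_i-\mu_j]}.
\]
The cell $(i,j)$ of the Durfee square of $\widehat\mu$ has hook length $\mu_i+\mu_j$. To
the right of that square, the hook lengths in row $i$ are $1,\ldots,\mu_i$ with the
$\mu_i-\mu_j$ for $j>i$ omitted \cite[I.1, Example 1]{Mac}. Below it, the hook lengths in
column $i$ are $1,\ldots,\mu_i-1$ with the same omissions. These three regions give the
three factors above, so $c_{\mu\mu}=W(\widehat\mu)$.\qed

\end{document}
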